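\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eq}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddp}[2]{\langle #1,#2\rangle}
\newcommand{\nh}[1]{|#1|_{\HH}}
\newcommand{\WG}{\sqrt{W}\,G}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{CLT for ergodic branching particle systems with arbitrary spectrum}
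\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adamczak and Mi\l{}o\'s found three regimes of fluctuations for the Ornstein-Uhlenbeck branching system. We study the same problem for supercritical branching Markov processes which are only assumed to be ergodic and to have a second moment. We give a necessary and sufficient condition for the CLT with the classical normalisation. If the normalised variance grows subexponentially, a CLT holds along a set of times of density one, and the exceptional set cannot be removed. For reversible systems we prove a non-degenerate CLT, along all times, for every square integrable test function and every growth rate. The spectrum may be continuous and need not have a gap. A random centring is needed exactly when the growth rate exceeds twice the decay rate of the test function. At the critical rate the extra factor in the normalisation need not be $t^{1/2}$: all smaller powers occur, and so does $(\log t)^{1/2}$.

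\medskip\noindent MSC: primary 60F05, 60J80; secondary 60J35.\\
Keywords: branching Markov process, central limit theorem, spectral measure, concentration function.
\end{abstract}

\section{Introduction}

Let particles move independently according to a Markov process with semigroup $P_t$, which converges in total variation to an equilibrium $\eq$. They branch at a constant rate, the offspring law has finite variance, and the mean population size is $e^{at}$ with $a>0$. We call such a system \emph{homogeneous}. Write $X_t$ for the point measure of the particles and $|X_t|$ for their number. For a function $f$ put $\tilde f=f-\eq(f)$. We ask when the spatial fluctuations
\begin{equation}\label{eq:fluct}
\frac{\ddp{X_t}{f}-|X_t|\eq(f)}{b_t\sqrt{|X_t|}}
\end{equation}
are asymptotically standard normal on the set of non-extinction, for some deterministic $b_t$.

Adamczak and Mi\l{}o\'s \cite{AM} treated binary branching, the Ornstein-Uhlenbeck motion with drift parameter $\mu$, and continuous $f$ of polynomial growth. They obtained Gaussian limits with $b_t$ constant if $a<2\mu$ and with $b_t$ of order $t^{1/2}$ if $a=2\mu$. For $a>2\mu$ they obtained a martingale limit on an exponentially larger scale. They proposed general motions and inhomogeneous branching as the main directions for further work.

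Our results allow both, and also non-local branching. For homogeneous systems they say the following.
\begin{description}
\item[Small branching rate.] The CLT with constant $b_t$ holds if and only if $f\in L^2(\eq)$ and
\[\int_0^\infty e^{as}\|P_s\tilde f\|_{L^2(\eq)}^2\dd s<\infty.\]
Otherwise even tightness fails (Theorem \ref{thm:small}, Corollary \ref{cor:small}).
\item[Critical branching rate.] Suppose that $f\in L^2(\eq)$ and the integral diverges, but $\|P_t\tilde f\|_{L^2(\eq)}\le e^{-at/2+o(t)}$. Then the CLT holds with some $b_t\to\infty$ along a set of times of density one (Theorem \ref{thm:crit}). In general it fails along the full time axis. If the motion is reversible, it holds along all times (Theorem \ref{thm:rev}).
\item[Large branching rate.] Let the motion be reversible and let $\mu_f$ be the exponential decay rate of $\|P_t\tilde f\|_{L^2(\eq)}$. If $a>2\mu_f$, then no $b_t$ gives a CLT for \eqref{eq:fluct} in the sense of Section \ref{sec:conv}, and $a-\mu_f$ is the exact exponential order of the numerator (Theorem \ref{thm:large}). A CLT always reappears after an explicit martingale limit is subtracted (Theorem \ref{thm:rev}).
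\end{description}

For finitely many types the three regimes go back to Kesten and Stigum \cite{KS} and to Athreya (see \cite{AN}). The work closest to ours is that of Ren, Song and Zhang. They extended \cite{AM} to symmetric \cite{RSZ1} and non-symmetric \cite{RSZ2} motions with space-dependent branching, and proved CLTs with martingale centring for large rates. Their semigroups are Hilbert-Schmidt and their test functions lie in $L^2\cap L^4$. Dean and Horton \cite{DH} proved functional CLTs for non-local branching when finitely many eigenvalues dominate the mean semigroup. Cloez and Zalduendo \cite{CZ} need no second eigenfunction and obtain rates of convergence. They assume a fourth moment and geometric ergodicity at a rate of at least $a/2$. In the critical case they use the factor $t^{1/2}$, and the limit may vanish. Related results are known for bifurcating chains \cite{BD}, non-local superprocesses \cite{Y} and Crump-Mode-Jagers processes \cite{IKM,KKM}. We know of no earlier necessary and sufficient condition for a general motion, and of no result that lets continuous spectrum cross the critical value.

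As in \cite{AM,RSZ1}, we split the system at an intermediate time into independent subsystems. The new step is to use this splitting backwards. If the whole system is concentrated on some scale, Esseen's inequality bounds the truncated variance of one subsystem on that scale. This is enough for a CLT, so we never need to know that the variance is the right normalisation. In fact it need not be.

Section \ref{sec:def} describes the setting and Section \ref{sec:results} states the results. They are proved in Section \ref{sec:proofs}. The Appendix contains three examples.

\section{Definitions and notation}\label{sec:def}

\subsection{The system}

Let $X$ be a jointly measurable Markov process whose values are finite point measures on a standard Borel space. Its filtration is $(\F_t)$. It starts from one particle at $x_0$. We write $\PP_x$ for its law when $x_0=x$, and $\PP_\rho=\int\PP_x\,\rho(\mathrm{d}x)$ for a measure $\rho$. We assume the branching property: given $\F_r$, the subsystems $X^{i,r}$ descending from the particles $X_r(i)$, $i\le|X_r|$, are independent with laws $\PP_{X_r(i)}$. Let $M_tf(x)=\E_x\ddp{X_t}{f}$. The following assumptions hold throughout.
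\begin{itemize}
\item[(A1)] There are $a>0$ and a finite function $h>0$ with $M_th=e^{at}h$. The Markov semigroup $P_tg=e^{-at}h^{-1}M_t(hg)$ has an invariant probability $\eq$, and $\|P_t(x,\cdot)-\eq\|_{TV}\to0$ for $\eq$-a.e.\ $x$.
\item[(A2)] $\E_\nu\ddp{X_1}{h}^2<\infty$, where $\nu=h^{-1}\eq$.
\end{itemize}
Note that $\nu M_t=e^{at}\nu$. Homogeneous systems satisfy (A1) and (A2) with $h=1$ and $\nu=\eq$.

Let $W$ be the limit of the martingale $W_t=e^{-at}\ddp{X_t}{h}$. We will see that $\E_\nu W=1$. Put
\[\PP=\PP_\eq,\qquad \PP^*=\PP(\,\cdot\mid W>0).\]
Fixed starting points are discussed in Remark \ref{rem:start}. In the homogeneous case $\{W>0\}$ is a.s.\ the set of non-extinction \cite{AN}.

A \emph{functional} is a real random variable $U=U(X)$. It is \emph{centred} if $\E_xU=0$ for a.e.\ $x$. We set
\[\|U\|^2=\E_\nu U^2=\E[U^2/h(x_0)].\]
For $f\in L^1(\nu)$ define
\[
Z_t(f)=e^{-at/2}\ddp{X_t}{f},\quad S_tf=e^{-at/2}M_tf,\quad Y_t(f)=Z_t(f)-S_tf(x_0),\quad v_t(f)=\|Y_t(f)\|^2 .
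\]
By \eqref{eq:split} below $v_t(f)$ is non-decreasing in $t$, so
\[\sigma_f^2:=\lim_{t\to\infty}v_t(f)\in[0,\infty]\]
always exists.

Suppose that branching is local, with bounded rate $\lambda(x)$ and offspring number $\xi$, and that $\alpha(x)=\lambda(x)\E_x\xi(\xi-1)$ is bounded. The standard formula $\E_x\ddp{X_t}{f}^2=M_tf^2(x)+\int_0^tM_{t-s}[\alpha(M_sf)^2](x)\dd s$ gives, for $f\in L^2(\nu)$,
\begin{equation}\label{eq:second}
\|Z_t(f)\|^2=v_t(f)+\nu((S_tf)^2)=\nu(f^2)+\int_0^t\nu\big(\alpha(S_sf)^2\big)\dd s .
\end{equation}
In the homogeneous case the conditional mean of $Z_1(f)$ given $x_0$ and the genealogical tree is $W_1S_1f(x_0)$. Hence
\begin{equation}\label{eq:tree}
v_1(f)\ge\var(W_1)\,\eq((S_1f)^2).
\end{equation}

\subsection{Convergence}\label{sec:conv}

Let $m$ be the bounded Lipschitz metric on probability laws, and let $G$ be a standard normal variable independent of $X$. Put
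\[d(U,U')=\sum_{s=0}^\infty2^{-s}\,\E\,m\big(\mathcal L(U|\F_s),\mathcal L(U'|\F_s)\big).\]
This is a pseudometric and $d(U,U')\le2\E(|U-U'|\wedge2)$. We write $U_t\Rightarrow U$ if $d(U_t,U)\to0$. This implies stable convergence. Thus it gives convergence in law jointly with any fixed functional, under any probability absolutely continuous with respect to $\PP$. For homogeneous systems, $Z_t(\tilde f)/b_t\Rightarrow\WG$ implies that under $\PP^*$ the ratio \eqref{eq:fluct} is asymptotically standard normal and independent of $W$.

We measure the size of a functional by its upper quartile
\[q(U)=\min\{y\ge0:\PP^*(|U|\le y)\ge3/4\},\qquad \kappa=q(\WG)\in(0,\infty).\]
If $U_t\Rightarrow c\WG$ with $c\ge0$, then $q(U_t)\to c\kappa$. We write $\N=\{1,2,\dots\}$, and $\lesssim$ for an inequality up to a constant.

\section{Results}\label{sec:results}

\subsection{Small branching rate: $\sigma_f<\infty$}

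\begin{theorem}\label{thm:small}
Let $f\in L^1(\nu)$. If $\sigma_f<\infty$, then $Y_t(f)\Rightarrow\sigma_f\WG$. If $\sigma_f=\infty$, then $q(Z_t(f)-c_t(x_0))\to\infty$ for every choice of measurable functions $c_t$.
\end{theorem}

So the first CLT of \cite{AM} holds for every ergodic motion, exactly when its variance formula is finite.

\begin{corollary}\label{cor:small}
Let the system be homogeneous and $f\in L^1(\eq)$. Then $\ddp{X_t}{\tilde f}/\sqrt{|X_t|}$ is tight under $\PP^*$ as $t\to\infty$ if and only if
\begin{equation}\label{eq:sigma}
\eq(\tilde f^2)+\alpha\int_0^\infty e^{as}\eq\big((P_s\tilde f)^2\big)\dd s
\end{equation}
is finite. In that case \eqref{eq:sigma} equals $\sigma_{\tilde f}^2$, and under $\PP^*$
\[\Big(e^{-at}|X_t|,\ \frac{|X_t|-e^{at}W}{\sqrt{|X_t|}},\ \frac{\ddp{X_t}{f}-|X_t|\eq(f)}{\sqrt{|X_t|}}\Big)\to^d(W,G_1,G_2),\]
where $G_1\sim\mathcal N(0,\var_{\PP}W)$, $G_2\sim\mathcal N(0,\sigma^2_{\tilde f})$ and $W,G_1,G_2$ are independent.
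\end{corollary}

\subsection{Critical branching rate: $\sigma_f=\infty$ and $v_t(f)=e^{o(t)}$}

\begin{theorem}\label{thm:crit}
Let $f\in L^1(\nu)$, $\sigma_f=\infty$ and $\log v_t(f)=o(t)$. Put $b_t=q(Y_t(f))/\kappa$. There is a set $\mathbb T\subset[0,\infty)$ of asymptotic density one such that
\[Y_t(f)/b_t\Rightarrow\WG\qquad\text{as }t\to\infty,\ t\in\mathbb T.\]
\end{theorem}

The restriction to $\mathbb T$ is necessary. Example C gives a homogeneous binary system and a bounded $f$ with $v_t(f)=O(t)$ for which no normalisation works along all times.

\subsection{Reversible systems: all branching rates}

Let $\HH=\{f:f/h\in L^2(\eq)\}\subset L^1(\nu)$, with the norm $\nh f=\|f/h\|_{L^2(\eq)}$. In this subsection we assume:
\begin{itemize}
\item[(R1)] $P_t$ is a strongly continuous semigroup of self-adjoint operators on $L^2(\eq)$;
\item[(R2)] $\sup_{0\le t\le1}\|Z_t(f)\|\lesssim\nh f$, and $v_1(f)>0$ for all $0\ne f\in\HH$.
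\end{itemize}
For homogeneous systems (R2) follows from (R1), by \eqref{eq:second} and \eqref{eq:tree}. By \eqref{eq:second}, the bound in (R2) also holds for local branching with bounded $\lambda$, $\alpha$ and $h$. The second part of (R2) says only that $\ddp{X_1}{f}$ is not determined by $x_0$.

On $\HH$ we have $S_t=e^{tA}$ with a self-adjoint $A\le a/2$. Let $\Sigma_f$ be the spectral measure of $f$ for $A$, and put
\[\delta_f=\max\supp\Sigma_f,\qquad f_+=1_{(0,\infty)}(A)f,\qquad f_-=f-f_+,\qquad f_0=1_{\{0\}}(A)f.\]
In the notation of the Introduction, $\delta_{\tilde f}=a/2-\mu_f$.

If $g=g_+$, then $S_tg$ is defined for all real $t$, and $Z_t(S_{-t}g)$ is a martingale. When
\[w(g):=\lim_{t\to\infty}v_t(S_{-t}g)\]
is finite, this martingale converges in $\|\cdot\|$, and a.s.\ along the integers. We call its limit $H(g)$. We will see that $w(S_tf_+-S_{-t}f_+)$ is always finite, although $w(f_+)$ need not be. So we may define
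\[\hat Z_t(f)=Z_t(f)-H(S_tf_+-S_{-t}f_+).\]
Our main result is the following.

\begin{theorem}\label{thm:rev}
Assume (R1) and (R2). Let $0\ne f\in\HH$ and $b_t=q(\hat Z_t(f))/\kappa$. Then
\[\hat Z_t(f)/b_t\Rightarrow\WG\qquad\text{as }t\to\infty.\]
Moreover
\[b_t^2\to\tau_f^2:=\sigma_{f_-}^2+w(f_+)\in(0,\infty],\qquad b_{t+1}/b_t\to1,\qquad b_t^2/t\to v_1(f_0).\]
\end{theorem}

Thus the factor $t^{1/2}$ is correct exactly when $\Sigma_f$ has an atom at $0$. If $f_+$ is a finite sum of eigenfunctions, then $H(S_{-t}f_+)\to0$ and the centring reduces to that of \cite{RSZ1}. The centring vanishes if $\delta_f\le0$, and otherwise it cannot be omitted.

\begin{theorem}\label{thm:large}
Assume (R1) and (R2), and let $0\ne f\in\HH$.
\begin{itemize}
\item[(a)] There are $b_t>0$ with $Z_t(f)/b_t\Rightarrow\WG$ if and only if $\delta_f\le0$.
\item[(b)] If $\delta_f>0$, then $e^{-\delta_ft}Z_t(f)\to H(1_{\{\delta_f\}}(A)f)$ in $\|\cdot\|$, and the family $(e^{-\eta t}Z_t(f))_{t\ge0}$ is not tight for any $\eta<\delta_f$.
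\end{itemize}
\end{theorem}

\subsection{The normalisation}

We defined $b_t$ by a quantile because the standard deviation can be too large, even for a uniformly ergodic reversible chain (Example B). Here are two cases in which it is correct.

\begin{theorem}\label{thm:norm}
Let $f\in L^1(\nu)$, and let $v_t=v_t(f)$ be finite and tend to infinity. Then $Y_t(f)/\sqrt{v_t}\Rightarrow\WG$ under either of the following conditions.
\begin{itemize}
\item[(a)] $v_{t+1}/v_t\to1$, and there are $g_0,g_1,\dots$ in a finite-dimensional subspace of $L^1(\nu)$ such that $\sum_{k<n}v_1(S_kf-g_k)=o(v_n)$.
\item[(b)] The system is homogeneous, $P_t$ satisfies (R1) and has a spectral gap of any positive size, $\delta_f\le0$, and $f\in L^p(\eq)$ for some $p>2$.
\end{itemize}
\end{theorem}

Part (a) gives the factor $(\log t)^{1/2}$ for a branching Brownian motion (Example A). Part (b) gives factors of order $t^\theta$ for every $\theta\in(0,1/2)$ (Example B).

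\subsubsection*{General remarks}

\begin{rem}\label{rem:start}
The limit theorems in Corollary \ref{cor:small} and Theorem \ref{thm:rev} hold also under $\PP_x$, with the same normalisation, whenever $P_s(x,\cdot)\ll\eq$ for some $s$. For the Ornstein-Uhlenbeck process this is every $x$. The proof is at the end of Section \ref{sec:rev}.
\end{rem}

\begin{rem}
We do not treat non-reversible systems with exponentially growing $v_t(f)$. If $\delta_f>0$ is not an atom of $\Sigma_f$, the limit in Theorem \ref{thm:large}(b) is zero and we identify only the exponential order of $Z_t(f)$. We also do not recover the rates of \cite{CZ}, or the functional limits and non-simple leading eigenvalues of \cite{DH}.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Splitting and moments}

For a functional $U$ put
\[T_rU=e^{-ar/2}\sum_{i\le|X_r|}U(X^{i,r}).\]
Then $T_rT_s=T_{r+s}$. Since $\nu M_r=e^{ar}\nu$, the map $T_r$ respects a.s.\ equality and a.s.\ convergence, hence also convergence in probability. For centred $U$ we have $\E[T_rU|\F_r]=0$ and $\|T_rU\|=\|U\|$. The identity $Z_{r+t}(f)=T_rZ_t(f)$ gives
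\begin{equation}\label{eq:split}
Y_{r+t}(f)=Y_r(S_tf)+T_rY_t(f),\qquad v_{r+t}(f)=v_r(S_tf)+v_t(f).
\end{equation}
Iterating, we get a decomposition into martingale differences:
\begin{equation}\label{eq:mart}
Y_n(f)=\sum_{k=0}^{n-1}T_{n-1-k}Y_1(S_kf),\qquad v_n(f)=\sum_{k=0}^{n-1}v_1(S_kf).
\end{equation}
In particular $\|W_n-W_0\|^2=e^{-an}v_n(h)\le v_1(h)/(e^a-1)$, and $\|W_0\|\le\|W_1\|<\infty$. So $\|W_t-W\|\to0$. As $\E_x|W_t-W|\le2h(x)$, the convergence holds also in $L^1(\PP_\nu)$, and $\E_\nu W=1$.

Markov's inequality gives
\begin{equation}\label{eq:cheb}
\PP(|U|>K\|U\|)\le\eq(h>K)+1/K,\qquad\text{so that}\quad q(U)\lesssim\|U\|.
\end{equation}
Likewise, functionals which are small in $L^1(\PP_\nu)$ are small in probability. We call a family of functionals \emph{uniformly square integrable} (u.s.i.) if the variables $U^2/h(x_0)$ are uniformly integrable under $\PP$. This property is preserved by sums, by conditional expectations given $\F_r$, and by uniform approximation in $\|\cdot\|$.

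\subsection{Weak convergence facts}

\begin{lemma}\label{lem:lln}
Let $\mathcal G$ be a family of functions such that $\{g/h:g\in\mathcal G\}$ is uniformly integrable for $\eq$. Then $e^{-at}\ddp{X_t}{g}-\nu(g)W\to0$ in probability, uniformly in $g\in\mathcal G$.
\end{lemma}
\begin{proof}
The $L^1(\PP_\nu)$ norm of this difference is at most $2\nu(|g|)$. By truncation we may therefore assume $|g|\le h$. With $s=t/2$,
\[e^{-at}\ddp{X_t}{g}=e^{-as}T_sY_s(g)+e^{-as}\ddp{X_s}{h\,(P_s(g/h)-\nu(g))}+\nu(g)W_s .\]
The first term has norm at most $e^{-as/2}\|W\|$. The $L^1(\PP_\nu)$ norm of the second is $\lesssim\int\|P_s(x,\cdot)-\eq\|_{TV}\,\eq(\mathrm{d}x)$, which tends to zero.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $\mathcal U$ be a u.s.i.\ family of centred functionals. Then
\[\sup_{U\in\mathcal U}d\big(T_rU,\|U\|\WG\big)\to0\qquad\text{as }r\to\infty,\]
and the family $\{T_rU:r\in\N,\ U\in\mathcal U\}$ is u.s.i.
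\end{lemma}
\begin{proof}
Take $r_n\to\infty$ and $U_n\in\mathcal U$ with $\|U_n\|\to c$. Given $\F_{r_n}$, the variable $T_{r_n}U_n$ is a sum of independent centred terms. Its variance is $e^{-ar_n}\ddp{X_{r_n}}{V_n}$, where $V_n(x)=\E_xU_n^2$. By Lemma \ref{lem:lln} this tends to $c^2W$ in probability. The Lindeberg sum at level $\eps$ has $\PP_\nu$-integral $\E_\nu[U_n^2;|U_n|>\eps e^{ar_n/2}]$, which tends to zero. Applying the Lindeberg-Feller theorem along a.s.\ convergent subsequences, we get
\[\E\,m\big(\mathcal L(T_{r_n}U_n|\F_{r_n}),\mathcal L(c\sqrt{W_{r_n}}G|\F_{r_n})\big)\to0.\]
By convexity of $m$ we may replace the conditioning by any fixed $\F_s$. This proves the first claim.

For the second claim it suffices to find a u.s.i.\ subsequence in every sequence $T_{r_n}U_n$. If $r_n\to\infty$ and $\|U_n\|\to c$, then $(T_{r_n}U_n)^2/h(x_0)$ converges in law to $c^2WG^2/h(x_0)$. The means converge as well, which gives uniform integrability. If $r_n=r$ is constant, approximate the $U_n$ uniformly in norm by centred $U_n'$ with $|U'_n|\le Kh(x_0)$, and use $|T_rU_n'|\le Ke^{ar/2}W_r$.
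\end{proof}

\begin{fact}\label{fact:transfer}
If $U_t\Rightarrow c\WG$ and $s\in\N$, then $T_sU_t\Rightarrow c\WG$. The conclusion holds also under $\PP_x$ if $P_s(x,\cdot)\ll\eq$.
\end{fact}
\begin{proof}
Given $\F_{s+k}$, $k\in\N$, the variable $T_sU_t$ is a finite sum of independent terms. Their conditional laws converge in probability to those of $ce^{-as/2}\sqrt{W(X^{i,s})}\,G_i$ with independent standard normal $G_i$. It remains to note that $W=e^{-as}\sum_iW(X^{i,s})$.
\end{proof}

\subsection{From concentration to moments}

Let $\tilde U=U(X)-U(X')$, where $X$ and $X'$ have the same starting point and are independent given that point. Put $\omega=h(x_0)\wedge1$. For $B>0$ we say that $U$ is \emph{$(r,B)$-concentrated} if
\[\PP^*(|T_rU-c|\le B)\ge1/2\quad\text{for some $\F_r$-measurable $c$.}\]

\begin{lemma}\label{lem:conc}
There are a probability measure $\rho$ equivalent to $\eq$, a constant $C_0$ and a finite function $r(K)$, depending only on the system, with the following properties.
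\begin{itemize}
\item[(i)] If $U$ is $(r,B)$-concentrated for some $r\ge r(K)$, then $\E_\nu[(\tilde U/B)^2\wedge K\omega]\le C_0$.
\item[(ii)] Let $0\le\gamma<a/2$ and $1\le p<a/(\gamma+a/2)$. If $U$ is centred and $(r,Be^{\gamma r})$-concentrated for all $r\in\N$, then $\E_\rho|U|^p\le\E_\rho|\tilde U|^p\le C_{\gamma,p}B^p$.
\end{itemize}
\end{lemma}
\begin{proof}
Esseen's inequality \cite{E} states that independent variables $\zeta_i$ with symmetrisations $\tilde\zeta_i$ satisfy
\[\sup_c\PP\Big(\Big|\sum_i\zeta_i-c\Big|\le B\Big)\le C\Big(\sum_i\E[(\tilde\zeta_i/B)^2\wedge1]\Big)^{-1/2}\]
with a universal $C$. Let $U$ be $(r,B)$-concentrated and put $\psi(x)=\E_x[e^{-ar}(\tilde U/B)^2\wedge1]$. Then
\[\PP(|T_rU-c|\le B\mid\F_r)\le C\ddp{X_r}{\psi}^{-1/2}.\]
Let $c_0=\PP(W>0)/8$. Choose $L$ with $CL^{-1/2}\le2c_0$, and $w_0>0$ with $\PP(0<W\le w_0)\le c_0$. Since $\PP(|T_rU-c|\le B,\ W>0)\ge4c_0$, we obtain
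\begin{equation}\label{eq:few}
\PP(\ddp{X_r}{\psi}\le L,\ W>w_0)\ge c_0 .
\end{equation}

(i) Let $g(x)=\E_x[(\tilde U/B)^2\wedge K\omega]$. Then $g\le Kh$, and $g\le e^{ar}\psi$ once $e^{ar}\ge K$. By Lemma \ref{lem:lln}, for $r\ge r(K)$ we have $\ddp{X_r}{\psi}\ge\nu(g)W-1$ with probability greater than $1-c_0$. Together with \eqref{eq:few} this gives $\nu(g)\le(L+1)/w_0$.

(ii) Fix $s,N\in\N$ and a rational $\eps>0$. Let $k(x,y)$ be a jointly measurable $\eq$-density of the absolutely continuous part of $\E_x[X_s(\mathrm{d}y);|X_s|\le N]$. Put
\[D=\{y:\nu(k(\cdot,y)\wedge h)\ge\eps\}.\]
These countably many sets cover $\eq$-almost all points. Indeed, let $D_0$ be the complement of their union. For a.e.\ $x$ and all $s\in\N$, the restriction of $P_s(x,\cdot)$ to $D_0$ is singular with respect to $\eq$. Then (A1) forces $\eq(D_0)=0$.

We claim that $z:=\eq(\psi1_D)\le C_De^{-ar}$, with $C_D$ independent of $U$, $r$ and $B$. Since $z\le1$, we may assume that $r$ is large, and also that $z>0$. Let
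\[g(x)=z^{-1}\int_D\big(k(x,y)\wedge h(x)\big)\psi(y)\,\eq(\mathrm{d}y).\]
Then $0\le g\le h$ and $\nu(g)\ge\eps$. From $1-e^{-u}\ge u/(1+u)$ we get $\E_x[1-e^{-\ddp{X_s}{\psi}}]\ge zg(x)/(N+1)$. The branching property and Markov's inequality now give
\[\PP(\ddp{X_r}{\psi}\le L\mid\F_{r-s})\le\exp\Big(L-\frac{z\ddp{X_{r-s}}{g}}{N+1}\Big).\]
By Lemma \ref{lem:lln}, for large $r$ the event $\{W>w_0,\ \ddp{X_{r-s}}{g}<\eps w_0e^{a(r-s)}/2\}$ has probability at most $c_0/2$, uniformly in $g$. So \eqref{eq:few} yields
\[\frac{c_0}{2}\le\exp\Big(L-\frac{z\eps w_0e^{a(r-s)}}{2(N+1)}\Big),\]
which proves the claim.

Let $\rho$ be a probability measure with $\eq$-density $\sum_Dc_D1_D$, where $c_D>0$ and $\sum_D c_DC_D<\infty$. Then $(r,B)$-concentration implies $\PP_\rho(|\tilde U|\ge Be^{ar/2})\le\rho(\psi)\lesssim e^{-ar}$. Under the hypothesis of (ii) we thus have $\PP_\rho(|\tilde U|\ge Be^{(\gamma+a/2)r})\lesssim e^{-ar}$ for all $r\in\N$. This bounds $\E_\rho|\tilde U|^p$. The remaining inequality is Jensen's, since $U=\E[\tilde U|X]$.
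\end{proof}

The next lemma uses the subsequence splitting of Kadec and Pe\l{}czy\'nski \cite{KP}.

\begin{lemma}\label{lem:kp}
Let $U_n$ be centred. Suppose that, for some $B$, each $U_n$ is $(r,Be^{ar/4})$-concentrated for all $r\in\N$. Suppose also that, for each $r\in\N$, $U_n$ is $(r,2)$-concentrated for all large $n$. Then along a subsequence there are centred u.s.i.\ functionals $U_n'$ such that
\[\E_\rho|U_n-U'_n|\to0,\qquad\|U'_n\|\to c\le2\sqrt{C_0}.\]
\end{lemma}
\begin{proof}
Put $\zeta_n(K)=\tilde U_n1_{\{\tilde U_n^2\le K\omega\}}$, so that $\zeta_n(K)^2/h(x_0)\le K$. Pass to a subsequence along which $\|\zeta_n(K)\|^2\to e_K$ for every $K\in\N$. By Lemma \ref{lem:conc}(i), $e_K\uparrow e_\infty\le4C_0$. Let $K_n\to\infty$ so slowly that $\|\zeta_n(K_n)\|^2\to e_\infty$. Then $\|\zeta_n(K_n)-\zeta_n(K)\|^2\to e_\infty-e_K$, so the sequence $\zeta_n(K_n)$ is u.s.i.

Let $U'_n=\E[\zeta_n(K_n)|X]$. These functionals are u.s.i., and they are centred by symmetry. By Lemma \ref{lem:conc}(ii), $\tilde U_n$ is bounded in $L^{5/4}(\PP_\rho)$. Hence
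\[\E_\rho|U_n-U'_n|\le\E_\rho[|\tilde U_n|;\tilde U_n^2>K_n\omega]\to0.\]
A further subsequence makes the norms converge.
\end{proof}

\subsection{CLT for small branching rate}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $\sigma_f<\infty$. By \eqref{eq:split},
\[\|Y_t(f)-T_{t-K}Y_K(f)\|^2=v_t(f)-v_K(f)\le\sigma_f^2-v_K(f).\]
By Lemma \ref{lem:clt}, $T_{t-K}Y_K(f)\Rightarrow\sqrt{v_K(f)}\,\WG$. Letting $K\to\infty$ proves the first claim.

Now suppose that $q(Z_{t_n}(f)-c_{t_n}(x_0))\le B$ for some $t_n\to\infty$. For every $s$ the functional $Z_s(f)$ is then $(t_n-s,B)$-concentrated. Lemma \ref{lem:conc}(i) and monotone convergence give $2v_s(f)\le C_0B^2$. So $\sigma_f<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
The operators $S_u$, $u\le1$, are uniformly bounded on $L^2(\eq)$. If \eqref{eq:sigma} is finite, it follows that $S_t\tilde f\to0$ in $L^2(\eq)$. By \eqref{eq:second}, $\sigma_{\tilde f}^2$ then equals \eqref{eq:sigma}, and $Z_t(\tilde f)\Rightarrow\sigma_{\tilde f}\WG$. This gives the joint limit of the first and third coordinates, which are $\F_t$-measurable. Given $\F_t$, the variable $|X_t|-e^{at}W$ is a sum of $|X_t|$ independent copies of $1-W$. The classical CLT gives the full statement, because $\{|X_t|>0\}$ decreases to $\{W>0\}$ and $|X_t|\to\infty$ there.

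Conversely, tightness implies $\sigma_{\tilde f}<\infty$ by Theorem \ref{thm:small}. By \eqref{eq:tree} and \eqref{eq:mart}, $\sum_{k\ge1}\eq((S_k\tilde f)^2)<\infty$. Hence $\|Z_1(\tilde f)\|<\infty$. Restricting to the event of no branching before time $1$ gives $\tilde f\in L^2(\eq)$. So \eqref{eq:sigma} is finite.
\end{proof}

\subsection{CLT for critical branching rate}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Write $Y_t=Y_t(f)$, $q_t=q(Y_t)$ and $\beta_t=1+\sup_{s\le t}q_s$. By Theorem \ref{thm:small}, $q_t\to\infty$. By \eqref{eq:cheb}, the non-decreasing function $\ell(t)=\log\beta_t$ is $o(t)$. By \eqref{eq:split},
\begin{equation}\label{eq:Yconc}
Y_t\text{ is $(r,B)$-concentrated whenever }B\ge q_{t+r},\ B>0.
\end{equation}
We use twice the following standard fact. If $\{t:u(t)>\eps\}$ has density zero for every $\eps>0$, where $u\geq0$, then $u\to0$ along a set of density one.

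\emph{Step 1: good times.} Let $u(t)=\sup_{r>0}(\ell(t+r)-\ell(t))/r$ and fix $\eps>0$. If $R$ is large and $t\le R\le r$, then $\ell(t+r)\le\eps r$. So the weak type maximal inequality for the measure $\mathrm{d}\ell$ shows that $\{t\le R:u(t)>\eps\}$ has measure $\lesssim\ell(3R)/\eps=o(R)$. Thus $u\to0$ along a set $\mathbb T_0$ of density one.

\emph{Step 2: Gaussian limits after good times.} Let $t_n\to\infty$ in $\mathbb T_0$, and put $U_{n,j}=Y_{t_n+j}/\beta_{t_n}$ for $j\in\N$. By \eqref{eq:Yconc}, $U_{n,j}$ is $(r,e^{(j+r)u(t_n)})$-concentrated. Apply Lemma \ref{lem:kp} for each $j$ and take a diagonal subsequence. We get centred $U'_{n,j}$, u.s.i.\ in $n$, with
\[\E_\rho|U_{n,j}-U'_{n,j}|\to0,\qquad\|U'_{n,j}\|\to c_j\le2\sqrt{C_0}.\]
By \eqref{eq:split}, $U_{n,j+r}-\E[U_{n,j+r}|\F_r]=T_rU_{n,j}$ for $r\in\N$. Therefore
\[U'_{n,j+r}-\E[U'_{n,j+r}|\F_r]-T_rU'_{n,j}\to0\]
in probability. This sequence is u.s.i.\ by Lemma \ref{lem:clt}, so it tends to zero in norm. By orthogonality,
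\[\lim_n\|U'_{n,j+r}-T_rU'_{n,j}\|^2=c_{j+r}^2-c_j^2 .\]
Thus $c_j$ increases to a finite limit $c$. Apply Lemma \ref{lem:clt} to $T_rU'_{n,j}$, and let $n$, then $r$, then $j$ tend to infinity. This gives
\begin{equation}\label{eq:after}
\lim_{r\to\infty}\limsup_{n\to\infty}d(U_{n,r},c\WG)=0 .
\end{equation}

\emph{Step 3: $c>0$.} Suppose that $c=0$. Then $q_{t_n+j}=o(\beta_{t_n})$ for every $j$. For large $n$ choose $s_n\le t_n$ with $q_{s_n}\ge\beta_{t_n}/2$, and let $V_n=Y_{s_n}/\beta_{t_n}$. Fix $K$ and an integer $j\ge r(K)$. By \eqref{eq:Yconc}, $V_n$ is $(t_n-s_n+j,B_n)$-concentrated with some $B_n\to0$. Lemma \ref{lem:conc}(i) gives $\E_\nu[\omega;\tilde V_n^2>KB_n^2]\le C_0/K$. As $K$ is arbitrary, $\tilde V_n\to0$ in probability.

Also, $V_n$ is $(r,e^{ru(t_n)})$-concentrated for all $r$, because $q_{s_n+r}\le\beta_{t_n+r}$. So $\tilde V_n$ is bounded in $L^{5/4}(\PP_\rho)$ for large $n$. Hence $\E_\rho|V_n|\le\E_\rho|\tilde V_n|\to0$. This contradicts $q(V_n)\ge1/2$.

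\emph{Step 4: recurrence.} Suppose that $\mathcal B=\{t:d(Y_t/b_t,\WG)>\eps\}$ has positive upper density for some $\eps>0$. If a set $\mathcal A$ has positive upper density, then so does $\mathcal A\cap(\mathcal A-r)$ for arbitrarily large integers $r$. Indeed, for $R\in\N$, two of the shifts $\mathcal A-iR$, $i\in\N$, must meet in positive upper density. Start with $\mathcal A=\mathcal B\cap\mathbb T_0$ and iterate. We find integers $r_1<r_2<\dots$ and $t_n\to\infty$ in $\mathbb T_0$ such that $t_n+r_i\in\mathcal B$ for all $i\le n$.

This property passes to subsequences, so we may assume \eqref{eq:after} with $c>0$. Let $i(n)\to\infty$ slowly enough and put $t_n'=t_n+r_{i(n)}\in\mathcal B$. Then $Y_{t'_n}/\beta_{t_n}\Rightarrow c\WG$. Taking quartiles gives $b_{t'_n}/\beta_{t_n}\to c$. So $Y_{t'_n}/b_{t'_n}\Rightarrow\WG$, which contradicts $t_n'\in\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
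It suffices to show that $v_{t+1}/v_t\to1$ and that the sequence $Y_n(f)/\sqrt{v_n}$ is u.s.i. (This is an analogue of Denker's criterion for mixing sequences \cite{D}.) Indeed, choose integers $n=n(t)$ with $t-n\to\infty$ and $v_n/v_t\to1$. Then $\|Y_t(f)-T_{t-n}Y_n(f)\|^2=v_t-v_n=o(v_t)$, and Lemma \ref{lem:clt} applies.

Write $\|U\|_4^4=\E[U^4/h(x_0)^2]$. We will approximate $Y_n(f)/\sqrt{v_n}$ in $\|\cdot\|$, to any given accuracy and for all large $n$, by a sequence bounded in $\|\cdot\|_4$. We use Burkholder's inequality for martingale differences in the form
\begin{equation}\label{eq:burk}
\Big\|\sum_k\zeta_k\Big\|_4^2\lesssim\sum_k\|\zeta_k\|_4^2 .
\end{equation}

(a) Replace the terms of \eqref{eq:mart} by $\zeta_k=T_{n-1-k}Y_1(g_k)$. The squared error is $o(v_n)$. By Lemma \ref{lem:clt} and finite dimension, the family of all $\zeta_k/\|\zeta_k\|$ is u.s.i. Truncate $\zeta_k$ at $K\|\zeta_k\|\sqrt{h(x_0)}$ and subtract the conditional mean. For large $K$ the total squared error is at most $\eps v_n$. By \eqref{eq:burk} the new sum has $\|\cdot\|_4^2\lesssim K^2v_n$.

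(b) Here $h=1$. The numbers $e_k=\eq((S_kf)^2)$ are positive and non-increasing. By \eqref{eq:second}, \eqref{eq:tree} and \eqref{eq:mart}, $v_n$ is comparable to $\sum_{k<n}e_k$. Also $v_{t+1}-v_t=v_1(S_tf)$ is bounded, so $v_{t+1}/v_t\to1$.

We claim that for each $\theta>0$ there are functions $g_{n,k}$, $k\le n$, such that $|g_{n,k}|\le e^{\theta n}$ and $\max_k\|S_kf-g_{n,k}\|_{L^2(\eq)}$ is exponentially small in $n$. We use an idea of Carne \cite{C}. If $C_j$ are the Chebyshev polynomials and $R_k$ is a simple random walk, then $z^k=\E\,C_{|R_k|}(z)$. Put
\[Q(z)=\E[C_{|R_k|}(z);|R_k|\le\eta n].\]
Then $|z^k-Q(z)|\le2e^{-\eta^2n/2}$ on $[-1,1]$. As $\delta_f\le0$, the function $Q(S_1)f$ is exponentially close to $S_kf$ in $L^2(\eq)$. The absolute values of the coefficients of $C_j$ sum to at most $3^j$, and $S_1$ has norm at most $e^{a/2}$ on $L^p(\eq)$. So $\|Q(S_1)f\|_{L^p(\eq)}\lesssim(3e^{a/2})^{\eta n}$. Truncating $Q(S_1)f$ at height $e^{\theta n}$ gives a squared $L^2$ error $\lesssim e^{-(p-2)\theta n}(3e^{a/2})^{p\eta n}$. A small $\eta$ proves the claim.

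Fix $\eps>0$. Let $\gamma\in(0,a/2)$ be at most the spectral gap, and take $\theta<\gamma\eps/2$. In \eqref{eq:mart} discard the terms with $j:=n-1-k<\eps n$. Since $e_k$ is non-increasing, the squared error is $\lesssim\eps v_n$ for large $n$. In the other terms replace $Y_1(S_kf)$ by the centred version $D_k$ of $Z_1(g_{n,k})1_{\{|X_1|\le N\}}$. Given the tree, each particle has law $\eq$, so
\[\E[Z_1(g)^2;|X_1|>N]\le\E[|X_1|^2;|X_1|>N]\,\eq(g^2).\]
For a large fixed $N$ the squared error is therefore again $\lesssim\eps v_n$.

Let $V(x)=\E_xD_k^2$. Conditioning on $\F_j$ gives
\[\E(T_jD_k)^4\le3\|e^{-aj}\ddp{X_j}{V}\|^2+e^{-aj}\E D_k^4.\]
By \eqref{eq:second} for $V-\eq(V)$ and the spectral gap, $\|e^{-aj}\ddp{X_j}{V}\|\lesssim\eq(V)+e^{-\gamma j}\sup V$. Since $|D_k|\le2Ne^{\theta n}$, we obtain
\[\|T_jD_k\|_4^2\lesssim\eq(g_{n,k}^2)+N^2e^{(2\theta-\gamma\eps)n}.\]
The sum over $k$ is $O(v_n)$, and \eqref{eq:burk} ends the proof.
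\end{proof}

\subsection{CLT for reversible systems}\label{sec:rev}

By (R2) and \eqref{eq:mart}, for $f\in\HH$ and $g=g_+\in\HH$,
\begin{equation}\label{eq:bounds}
\|Z_t(f)\|^2\lesssim\sum_{0\le k\le t}\nh{S_kf}^2,\qquad
w(g)=\sum_{k\ge1}v_1(S_{-k}g)\lesssim\int\frac{\Sigma_g(\mathrm{d}\delta)}{\delta}.
\end{equation}
The last integral is finite for $g=S_tf_+-S_{-t}f_+$. Since $\delta\le a/2$, it also bounds $\|H(g)\|^2=\|Z_0(g)\|^2+w(g)$, up to a constant.

Let $w(g)<\infty$. Then $w(S_tg)<\infty$ for all real $t$, and $H(S_tg)=T_tH(g)$ for $t\ge0$. The functional $J(g)=H(g)-g(x_0)$ is centred, with $\|J(g)\|^2=w(g)$. Put
\[\Phi_t(f,g)=Z_t(f)-T_tH(g)=Z_t(f-g)-T_tJ(g).\]
Then $\hat Z_t(f)=\Phi_t(f,g_t)$ with $g_t=f_+-S_{-2t}f_+$, and
\begin{equation}\label{eq:Phi}
\|\Phi_t(f,g)\|^2\lesssim\sum_{0\le k\le t}\nh{S_k(f-g)}^2+\int\frac{\Sigma_g(\mathrm{d}\delta)}{\delta}.
\end{equation}

The main consequence of reversibility is that $\hat Z_t=\hat Z_t(f)$ has bounded increments.

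\begin{fact}\label{fact:incr}
For $t\ge1$ the following hold, with constants depending on $f$.
\begin{itemize}
\item[(i)] $\|\hat Z_t\|^2\lesssim t$, and $\|\hat Z_t\|^2=o(t)$ if $f_0=0$.
\item[(ii)] $\|\hat Z_{t+1}-\hat Z_t\|\lesssim1$.
\item[(iii)] $T_r\hat Z_t-\hat Z_{t+r}=\Delta_{t,r}:=H(S_{r-t}f_+-S_{-r-t}f_+)$. We have $\|\Delta_{t,r}\|^2\lesssim r$ for $r\le t$, and $\|\Delta_{t,r}\|\to0$ as $t\to\infty$ for fixed $r$.
\end{itemize}
\end{fact}
\begin{proof}
(i) By \eqref{eq:Phi}, $\|\hat Z_t\|^2\lesssim\int u_t\dd\Sigma_f$, where
\[u_t(\delta)=\sum_{0\le k\le t}e^{2k\delta}\quad(\delta\le0),\qquad u_t(\delta)=\sum_{0\le k\le t}e^{2(k-2t)\delta}+\frac{(1-e^{-2t\delta})^2}{\delta}\quad(\delta>0).\]
We have $u_t\le4t$, and $u_t(\delta)$ is bounded in $t$ for each $\delta\ne0$. Now use dominated convergence.

(ii) Since $Z_{t+1}(f)=Z_t(S_1f)+T_tY_1(f)$,
\[\hat Z_{t+1}-\hat Z_t=T_tY_1(f)+\Phi_t(f',g'),\qquad f'=S_1f-f,\quad g'=S_1g_{t+1}-g_t.\]
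The first term has norm $\sqrt{v_1(f)}$. The function $g'$ is obtained from $f_+$ by the spectral multiplier $e^\delta-1+e^{-2t\delta}(1-e^{-\delta})$, which is $O(\delta)$ uniformly in $t$. The function $f'-g'$ is obtained from $f$ by the multiplier $e^\delta-1$ for $\delta\le0$ and $-e^{-2t\delta}(1-e^{-\delta})$ for $\delta>0$. So the integral in \eqref{eq:Phi} is bounded, and the sum is at most
\[\int_{\delta\ne0}\frac{(1-e^{-|\delta|})^2}{1-e^{-2|\delta|}}\,\Sigma_f(\mathrm{d}\delta)\le\nh f^2 .\]

(iii) The identity follows from $T_rZ_t=Z_{t+r}$ and $T_rH(g)=H(S_rg)$. By \eqref{eq:bounds} and $(1-e^{-2r\delta})^2\le2r\delta$, we have $\|\Delta_{t,r}\|^2\lesssim r\int_{\delta>0}e^{2(r-t)\delta}\,\Sigma_f(\mathrm{d}\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
By (R2), $\tau_f>0$.

\emph{Case $\tau_f<\infty$.} We have $S_tf_-\to f_0$ in $\HH$ and $\sum_kv_1(S_kf_-)<\infty$. So $v_1(f_0)=0$, that is, $f_0=0$. Also $S_{-t}f_+\to0$ in $\HH$, and $w(S_{-t}f_+)=w(f_+)-v_t(S_{-t}f_+)\to0$ by \eqref{eq:split}. Hence
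\[\hat Z_t=Z_t(f_-)-T_tJ(f_+)+H(S_{-t}f_+)=Y_t(f_-)-T_tJ(f_+)+o(1)\]
in norm. Up to an error of squared norm at most $\sigma_{f_-}^2-v_K(f_-)+o(1)$, this equals
\[T_{t-K}\big[Y_K(f_-)-T_KJ(f_+)\big].\]
The bracket is centred and has squared norm $v_K(f_-)+w(f_+)$. Apply Lemma \ref{lem:clt} and let $K\to\infty$. We get $\hat Z_t\Rightarrow\tau_f\WG$, which implies all the claims.

\emph{Case $\tau_f=\infty$.} Let $\beta_t=1+q(\hat Z_t)$, and let
\[\hat Y_t=\hat Z_t-S_t(f-g_t)(x_0)\]
be the centred version of $\hat Z_t$. Note that $\nh{S_t(f-g_t)}\le\nh f$. So $T_r\hat Z_t-T_r\hat Y_t=Z_r(S_t(f-g_t))$ is $\F_r$-measurable and, for fixed $r$, bounded in norm. By Fact \ref{fact:incr}(ii) and (iii),
\begin{equation}\label{eq:fixed}
\|T_r\hat Z_t-\hat Z_t\|\lesssim r\qquad(r\in\N,\ r\le t).
\end{equation}
For $r>t\ge1$ we have instead $\|T_r\hat Y_t\|\le\|\hat Z_t\|\lesssim r$. In both cases \eqref{eq:cheb} shows that, for a suitable $C$,
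\begin{equation}\label{eq:hatconc}
\hat Y_t/\beta_t\ \text{ is $(r,1+Cr/\beta_t)$-concentrated for all }r\in\N,\ t\ge1.
\end{equation}
Lemma \ref{lem:conc}(ii) gives $\E_\rho|\hat Y_t|\lesssim\beta_t$.

We deduce that $\beta_t\to\infty$. For fixed $K$,
\begin{align*}
\E[\hat Y_t|\F_t]-\E[\hat Y_t|\F_{t-K}]&=T_{t-K}Y_K(f-g_t),\\
\E[\hat Y_t|\F_t]-\E[\hat Y_t|\F_{t+K}]&=T_tY_K(S_{-K}g_t).
\end{align*}
Both have $L^1(\PP_\rho)$ norm at most $2\E_\rho|\hat Y_t|$. Since $g_t\to f_+$ in $\HH$, Lemma \ref{lem:clt} shows that they converge in law to $\sqrt{v_K(f_-)}\,\WG$ and $\sqrt{v_K(S_{-K}f_+)}\,\WG$. By Fatou's lemma,
\[v_K(f_-)+v_K(S_{-K}f_+)\lesssim\liminf_{t\to\infty}\beta_t^2,\]
with a constant independent of $K$. The left side tends to $\tau_f^2=\infty$.

Now take any $t_n\to\infty$. By \eqref{eq:hatconc} and $\beta_{t_n}\to\infty$, Lemma \ref{lem:kp} applies to $U_n=\hat Y_{t_n}/\beta_{t_n}$. Along a subsequence it gives centred u.s.i.\ functionals $U'_n$ with $U_n-U'_n\to0$ in probability and $\|U_n'\|\to c$. By \eqref{eq:fixed}, for every fixed $r\in\N$,
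\[\hat Z_{t_n}/\beta_{t_n}-T_rU'_n\to0\quad\text{in probability.}\]
Letting $r\to\infty$ in Lemma \ref{lem:clt}, we obtain $\hat Z_{t_n}/\beta_{t_n}\Rightarrow c\WG$. Taking quartiles gives $c\kappa=1$. The limit does not depend on the subsequence, so $\hat Z_t/b_t\Rightarrow\WG$.

By Fact \ref{fact:incr}(ii), also $\hat Z_{t+1}/b_t\Rightarrow\WG$, and so $b_{t+1}/b_t\to1$. If $f_0=0$, then $b_t^2=o(t)$ by Fact \ref{fact:incr}(i) and \eqref{eq:cheb}. If $f_0\ne0$, write $\hat Z_t(f)=Z_t(f_0)+\hat Z_t(f-f_0)$. The last term has norm $o(\sqrt t)$. Since $S_kf_0=f_0$, we have $v_t(f_0)\sim tv_1(f_0)$, and Theorem \ref{thm:norm}(a) applies to $f_0$. Hence $b_t^2/t\to v_1(f_0)$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:start}]
We may take $s\in\N$. We have $Z_t(\tilde f)=T_sZ_{t-s}(\tilde f)$ and $\hat Z_t=T_s(\hat Z_{t-s}-\Delta_{t,s})$. Moreover $\|\Delta_{t,s}\|\to0$ and $b_{t-s}/b_t\to1$. Now apply Fact \ref{fact:transfer}.
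\end{proof}

\subsection{Large branching rate}

\begin{lemma}\label{lem:pl}
Assume (R1). Let $0\ne f\in\HH$ and $\eta\ge0$. If the family $(e^{-\eta t}S_tf)_{t\ge0}$ is tight under $\eq$, then $\delta_f\le\eta$.
\end{lemma}
\begin{proof}
Let $\nh f=1$ and $F(z)=h^{-1}e^{z(A-\eta)}f$ for $\re z\ge0$. This $L^2(\eq)$-valued function is continuous, is holomorphic for $\re z>0$, and has norm at most $e^{a\re z}$. For $\theta>0$ put
\[u(z)=\int\log(1+\theta|F(z)|)\dd\eq .\]
Since $\log(1+|\cdot|)$ is Lipschitz and subharmonic, $u$ is continuous and subharmonic. By Jensen's inequality $u(z)\le\log(1+\theta e^{a\re z})$. For real $t$ and any $K$, the Cauchy-Schwarz inequality gives
\[u(t)\le\log(1+\theta K)+\eq(|F(t)|>K)^{1/2}(at+\theta).\]
By tightness, $u(t)=o(t)$.

So for $\eps>0$ the function $u(z)-\eps\re z$ grows at most linearly, and it is bounded above on the imaginary axis and on the positive real axis. By the Phragm\'en-Lindel\"of principle it is bounded above in both quadrants. It is then bounded in the half-plane by its supremum on the imaginary axis. Letting $\eps\to0$ gives $u\le\log(1+\theta)$. Dividing by $\theta$ and letting $\theta\to0$, we get $\|F(z)\|_{L^1(\eq)}\le1$ for $\re z\ge0$.

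Let $g=1_{(\eta,\infty)}(A)f$ and let $\psi$ be a bounded function. The map
\[z\mapsto\int\psi\,h^{-1}e^{z(A-\eta)}g\dd\eq\]
is entire. By the spectral theorem it is bounded for $\re z\le0$ and tends to $0$ as $z\to-\infty$. It is also bounded for $\re z\ge0$, by the bound on $F$ and because $\nh{e^{z(A-\eta)}(f-g)}\le1$ there. By Liouville's theorem it vanishes. Taking $z=0$ gives $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
(b) Let $f_*=1_{\{\delta_f\}}(A)f$. Then $e^{-\delta_ft}Z_t(f_*)=Z_t(S_{-t}f_*)\to H(f_*)$. Also $\nh{S_k(f-f_*)}=o(e^{\delta_fk})$, so $\|Z_t(f-f_*)\|=o(e^{\delta_ft})$ by \eqref{eq:bounds}.

Suppose that $e^{-\eta t}Z_t(f)$ is tight for some $\eta<\delta_f$. We may assume $\eta\ge0$, and we have $\eta<a/2$. Then $q(Z_t(f))\le Be^{\eta t}$ for some $B$ and all $t$. So $Y_t(f)$ is $(r,Be^{\eta t}e^{\eta r})$-concentrated for all $r$. Lemma \ref{lem:conc}(ii) gives $\E_\rho|Y_t(f)|\lesssim e^{\eta t}$. Hence $e^{-\eta t}S_tf(x_0)=e^{-\eta t}(Z_t(f)-Y_t(f))$ is tight. This contradicts Lemma \ref{lem:pl}.

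(a) If $\delta_f\le0$, apply Theorem \ref{thm:rev}. Conversely, let $Z_t(f)/b_t\Rightarrow\WG$. By Fact \ref{fact:transfer}, also $Z_{t+1}(f)/b_t\Rightarrow\WG$. So the locally bounded function $q_t=q(Z_t(f))$ satisfies $q_t\sim\kappa b_t$ and $q_{t+1}/q_t\to1$. Thus $b_t=O(e^{\eta t})$ as $t\to\infty$, and $e^{-\eta t}Z_t(f)$ is tight, for every $\eta>0$. By (b), $\delta_f\le0$.
\end{proof}

\section*{Appendix}

In all three examples a branching particle is replaced by two particles at the same place, and $a=1$.

\paragraph{Example A: a logarithmic factor.}
Let particles move as standard Brownian motions on the line and branch at rate $\frac12+\sech^2x$. Then $h=\sech$ and $\nu=\frac12\sech x\dd x$. The semigroup $P_t$ is that of Brownian motion with drift $-\tanh x$, and (A1), (A2) hold. Let $p_t$ be the density of $\mathcal N(0,t)$ and $f(x)=(x+\tanh x)p_1(x)$.

The generator of $S_t$ is the P\"oschl-Teller operator $\frac12\partial_x^2+\sech^2x$. The classical identity
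\[(\tfrac12\partial_x^2+\sech^2x)(\tanh x-\partial_x)=(\tanh x-\partial_x)\tfrac12\partial_x^2\]
gives $S_tf(x)=(\frac{x}{1+t}+\tanh x)p_{1+t}(x)$. So $\sqrt{2\pi t}\,S_tf\to\tanh$ boundedly and pointwise, hence in $L^2(\nu)$. Here $\alpha=1+2\sech^2$ and $\nu(\alpha\tanh^2)=3\pi/8$. By \eqref{eq:second}, $v_t(f)\sim\frac3{16}\log t$. Since $v_1(g)\lesssim\nu(g^2)$, Theorem \ref{thm:norm}(a) applies with $g_k=(2\pi(k+1))^{-1/2}\tanh$. We conclude that
\[\frac{e^{-t/2}\ddp{X_t}{f}}{\sqrt{\log t}}\Rightarrow\frac{\sqrt3}{4}\,\WG .\]

\paragraph{Example B: all powers, and failure of the variance normalisation.}
Let the branching rate be $1$. The motion is a chain on the states $o$ and $(k,\pm)$, $k\in\N$. It jumps from $o$ to $(k,\pm)$ at rate $\theta_k$, and back at rate $\frac12+1/u_k$, where $\sum_k\theta_k<\infty$ and $u_k\ge1$. This chain is reversible and uniformly ergodic, so it has a spectral gap. Fix $\gamma\in(0,1)$. Let $f(o)=0$ and $f(k,\pm)=\pm c_k$, where $2c_k^2\eq(\{(k,+)\})=u_k^{-\gamma}$. Then $\Sigma_f$ has mass $u_k^{-\gamma}$ at $-1/u_k$. By \eqref{eq:second}, for large $t$ the variance $v_t(f)$ is comparable to
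\[\sum_ku_k^{-\gamma}(t\wedge u_k).\]

First take $u_k=2^k$ and $\theta_k=u_k^{-\gamma}$. Then $f$ is bounded, and Theorem \ref{thm:norm}(b) shows that $b_t$ is of order $t^{(1-\gamma)/2}$.

Now take $u_k=k!$ and $\theta_k=e^{-2u_k}$, and let $t=u_k$. The expected number of particles at the states $(j,\pm)$, $j\ge k$, is $O(e^{-u_k})$. The other states contribute to $Z_t(f)$ a term of squared norm $\lesssim\sum_{j<k}u_j^{1-\gamma}=o(u_k^{1-\gamma})$. But $u_k^{1-\gamma}\lesssim v_t(f)$. So in Theorem \ref{thm:rev} we have $\liminf b_t^2/v_t(f)=0$. In particular Theorem \ref{thm:norm}(b) is false for $p=2$.

\paragraph{Example C: exceptional times.}
Let the branching rate be $1$ and $u_k=k!$. The states are $o$ and $(k,\iota,y)$ with $k\in\N$, $\iota=\pm1$ and $0<y\le u_k$. From $o$ a particle jumps to each $(k,\iota,u_k)$ at rate $\frac18e^{-u_k/2}$. Then $y$ decreases at unit speed, and at $y=0$ the particle returns to $o$. The return time to $o$ has a density and a finite mean, so (A1) holds. Let $f=\sum_kf_k$, where $f_k$ vanishes off the $k$-th branch and
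\[f_k(k,\iota,y)=\iota\sqrt{u_k}\,e^{-u_k/4}1_{\{y\le1\}}.\]
The function $f$ is bounded and has mean zero. By symmetry in $\iota$, the function $S_sf_k$ is supported on the part $s<y\le s+1$ of the $k$-th branch, and $\eq((S_sf_k)^2)\le u_ke^{s-u_k}1_{\{s<u_k\}}$. By \eqref{eq:second},
\[v_t(f)\lesssim\sum_ku_ke^{-(u_k-t)_+}\lesssim t\qquad(t\ge1).\]

Suppose that $Y_t(f)/b_t\Rightarrow\WG$ for some $b_t>0$. The state $o$ is an atom of $\eq$ and $S_tf(o)=0$. So under $\PP_o$ the variable $Z_t(f)/b_t$ converges to a law with no atom at zero. Take $t_k=3u_k/2$ with $k\ge2$. The functions $f_j$, $j>k$, contribute nothing at time $t_k$. Those with $j<k$ contribute a term with second moment $O(u_{k-1})=o(u_k)$. Finally,
\[Z_{t_k}(f_k)=\sqrt{u_k}\sum_{i\le N_k}\iota_i\,e^{-u_k}\xi_i .\]
Here $N_k$ counts the jumps from $o$ to the $k$-th branch during $(u_k/2,u_k/2+1]$. Given these jumps, the $\xi_i$ are sizes of independent Yule processes of ages in $[u_k-1,u_k]$, and the $\iota_i$ are independent symmetric signs.

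The compensator of $N_k$ is $\frac14e^{-u_k/2}\int_{u_k/2}^{u_k/2+1}X_s(\{o\})\dd s$. It is bounded in $L^2(\PP_o)$, and its mean tends to $\eq(\{o\})(e-1)/4\in(0,\frac12)$. Hence $\E_oN_k^2$ is bounded, and both $\PP_o(N_k=0)$ and $\PP_o(N_k\ge1)$ stay bounded away from zero. The first bound forces $b_{t_k}=o(\sqrt{u_k})$, because the limit has no atom at zero. The second bound and the symmetry of the signs show that $\PP_o(|Z_{t_k}(f_k)|\ge\sqrt{u_k})$ stays bounded away from zero. Then $Z_{t_k}(f)/b_{t_k}$ is not tight, a contradiction.

\end{document}
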